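\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\eul}{{\widehat X}}
\newcommand{\ut}{{\underline t}}
\newcommand{\uY}{{\underline Y}}
\newcommand{\tmu}{{\widetilde\mu}}
\newcommand{\tsi}{{\widetilde\sigma}}
\newcommand{\br}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\begin{document}

\title[A short proof of the rate $1/2$ for a tamed Euler scheme]
{A short proof of the error rate $1/2$ of a tamed Euler scheme for SDEs with
superlinear coefficients and a discontinuous drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M\"uller-Gronbach, Sabanis and Yaroslavtseva proved that a class of scalar
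stochastic differential equations with superlinearly growing coefficients and
finitely many jumps of the drift is well posed, and that a tamed Euler scheme
approximates the solution with $L_p$-error rate $1/2$. We give a short,
self-contained proof of these results, for a slightly larger range of
parameters. The main simplification concerns the time during which a jump of
the drift separates the scheme from its value at the last grid point. We bound
this time by a martingale with $n$ increments of size $O(1/n)$ plus the
second-order term in It\^o's formula for a function with Lipschitz constant
$O(n^{-1/2})$. This handles all required moments at once. The proof uses no
auxiliary scheme, no convergence theorem for continuous coefficients and no
induction on $p$.
\end{abstract}
\maketitle

\section{Introduction}

Fix a probability space $(\Omega,\F,\PP)$ with a normal filtration
$(\F_t)_{t\ge0}$ and a one-dimensional $(\F_t)$-Brownian motion $W$. This note
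concerns the stochastic differential equation (SDE)
\begin{equation}\label{sde}
dX_t=\mu(X_t)\,dt+\sigma(X_t)\,dW_t,\quad t\ge0,\qquad X_0=x_0\in\R,
\end{equation}
where $\mu,\sigma\colon\R\to\R$ may grow superlinearly and $\mu$ may jump at
finitely many points.

Superlinear growth can make the Euler scheme diverge in $L_p$ \cite{HJK11}.
Taming the coefficients restores the rate $1/2$ under monotonicity and
coercivity conditions. This was shown in \cite{HJK12} for a superlinear drift,
and in \cite{S16} when the diffusion coefficient is superlinear as well.

For a piecewise Lipschitz drift and a Lipschitz diffusion coefficient that does
not vanish at the jumps, Leobacher and Sz\"olgyenyi \cite{LS16} obtained
existence and uniqueness by transforming the equation near the jumps.
M\"uller-Gronbach and Yaroslavtseva \cite{MY20} proved that the Euler scheme
has $L_p$-error rate $1/2$ in this setting.

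M\"uller-Gronbach, Sabanis and Yaroslavtseva \cite{MSY22} treated both
difficulties together, and it is their results that we prove again here.
Related results for a globally Lipschitz $\sigma$ are due to Hu and Gan
\cite{HG22} and to Spendier and Sz\"olgyenyi \cite{SS22}. An adaptive scheme is
analysed in $L_1$ in \cite{DNP23}. We know of no other proof of the error bound
of \cite{MSY22} in its full generality.

The central estimate in \cite{MSY22,HG22,SS22} is adapted from \cite{MY20}. It
bounds the total time during which a jump point $\xi$ lies between the scheme
and its value at the last grid point. In \cite{MSY22} its $p$-th moment is
written as an iterated integral and estimated by induction on $p$. This takes a
Markov property, moment and local time bounds for arbitrary initial values, and
a reflection of time at the grid points. The error bound then follows by
introducing a second tamed scheme, for the transformed equation, and applying
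the convergence theorem of \cite{S16} to it.

We replace the proof of the central estimate by the following argument, in
which $1/n$ is the step size. Compare the indicator of a crossing with the bump
function $g(y)=1/(1+n(y-\xi)^2)$, evaluated along the scheme. Given the past up
to the last grid point, the mean of the indicator is at most a constant times
the mean of the bump, by the inequalities of Chebyshev and Jensen. Both
quantities are bounded, so dropping the conditional means costs a martingale
with $n$ increments of size $O(1/n)$, which is $O(n^{-1/2})$ in every $L_p$.
Finally, $g$ is the second derivative of a function with Lipschitz constant
$O(n^{-1/2})$, so It\^o's formula controls its time integral. We have not seen
this argument elsewhere.

The other steps are short versions of known techniques. Our transformation is a
scale function that removes part of the drift. Removal of the drift goes back
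to Zvonkin \cite{Z74}. Ngo and Taguchi \cite{NT17} used it to compare the
transformed solution directly with the transformed Euler scheme, as we do, and
the idea of acting only near the jumps comes from \cite{LS16}. We check the
monotonicity of the transformed coefficients on the level of derivatives, which
avoids a case analysis. Bounding occupation times of Euler schemes by
stochastic calculus is the approach of \cite{LS18,MY20}. The moment bound for
the scheme is known from \cite{S16,MSY22}, and we derive it from a one-step
Lyapunov inequality of the kind studied in \cite{HJ15}. Our stability lemma is
a perturbation estimate in the spirit of \cite{HJ20}, and its proof follows the
use of Lenglart's and Young's inequalities in \cite[Section~3.4]{MSY22}. No
result from the papers discussed in this introduction is used in the proofs.

Section~\ref{results} states the assumptions and the three theorems, and
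Section~\ref{proofs} proves them.

\section{Main results}\label{results}

We work in the setting of \cite{MSY22}. The parameters are
$p_0,p_1\in[2,\infty)$, $\ell_\mu\in(0,\infty)$ and
$\ell_\sigma\in[0,\ell_\mu/2]$, together with $k\in\N$ and points
$-\infty=\xi_0<\xi_1<\dots<\xi_k<\xi_{k+1}=\infty$. The following conditions
are required to hold with some $c\in(0,\infty)$.
\begin{itemize}
\item[(A1)] $2x\mu(x)+(p_0-1)\sigma^2(x)\le c(1+x^2)$ for all $x\in\R$.
\item[(A2)] Whenever $x$ and $y$ belong to the same interval
$(\xi_{i-1},\xi_i)$,
\begin{itemize}
\item[(i)] $2(x-y)(\mu(x)-\mu(y))+(p_1-1)(\sigma(x)-\sigma(y))^2\le c|x-y|^2$,
\item[(ii)] $|\mu(x)-\mu(y)|\le c(1+|x|^{\ell_\mu}+|y|^{\ell_\mu})|x-y|$.
\end{itemize}
\item[(A3)] $|\sigma(x)-\sigma(y)|\le
c(1+|x|^{\ell_\sigma}+|y|^{\ell_\sigma})|x-y|$ for all $x,y\in\R$.
\item[(A4)] $\sigma$ does not vanish at $\xi_1,\dots,\xi_k$.
\end{itemize}

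\begin{rem}
Write $\br x=1+|x|$. Fixing one point $y$ in each of the finitely many
intervals in (A2)(ii), and taking $y=0$ in (A3), we find $c\in(0,\infty)$ with
\begin{equation}\label{growth}
|\mu(x)|\le c\br x^{\ell_\mu+1},\qquad
|\sigma(x)|\le c\br x^{\ell_\sigma+1},\qquad x\in\R.
\end{equation}
\end{rem}

\begin{theorem}\label{T1}
Under (A1) to (A4), the SDE \eqref{sde} has a strong solution $X$, and this
solution is unique.
\end{theorem}

For $n\in\N$ the tamed coefficients are
\[
\mu_n(x)=\frac{\mu(x)}{1+n^{-1/2}|x|^{\ell_\mu}},\qquad
\sigma_n(x)=\frac{\sigma(x)}{1+n^{-1/2}|x|^{\ell_\mu}}.
\]
The time-continuous tamed Euler scheme $\eul_n$ starts at $\eul_{n,0}=x_0$ and
satisfies
\[
\eul_{n,t}=\eul_{n,j/n}+\mu_n(\eul_{n,j/n})(t-j/n)
+\sigma_n(\eul_{n,j/n})(W_t-W_{j/n})
\]
for $t\in(j/n,(j+1)/n]$ and $j=0,\dots,n-1$. Let $\|\cdot\|_q$ be the norm of
$L_q([0,1])$, and set
\[
\kappa=\ell_\mu+\max(\ell_\mu,2\ell_\sigma+1)+1.
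\]
The main result is the following error bound.

\begin{theorem}\label{T2}
Suppose that (A1) to (A4) hold with $p_0\ge2\kappa$ and $p_1>2$, and let
$p\in(0,p_1)$ satisfy $p\le p_0/\kappa$. Then there is $c\in(0,\infty)$ such
that
\[
\EE\bigl[\|X-\eul_n\|_\infty^p\bigr]^{1/p}\le c/\sqrt n
\qquad\text{for all }n\in\N.
\]
\end{theorem}

Let $\overline X_n$ be the process that agrees with $\eul_n$ at the grid points
$j/n$ and is affine in between.

\begin{theorem}\label{T3}
In the situation of Theorem~\ref{T2}, for each $q\in[1,\infty]$ there is
$c\in(0,\infty)$ such that, for all $n\in\N$,
\[
\EE\bigl[\|X-\overline X_n\|_q^p\bigr]^{1/p}\le
\begin{cases}
c/\sqrt n,&\text{if }q<\infty,\\
c\sqrt{\ln(n+1)}/\sqrt n,&\text{if }q=\infty.
\end{cases}
\]
\end{theorem}

\begin{rem}
Theorem~\ref{T1} is \cite[Theorem~1]{MSY22}. The error bounds in
\cite[Theorems~2 and~3]{MSY22} assume $p_1>2$, $p_0>2\kappa'$ and
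$p<\min(p_1,p_0/\kappa')$, where
$\kappa'=\ell_\mu+\max(\ell_\mu,2\ell_\sigma+2)+1$. Since $\kappa'\ge\kappa$,
they are contained in Theorems~\ref{T2} and~\ref{T3}. Some auxiliary results of
\cite{MSY22}, namely its Lemma~6 and Proposition~1, hold for more exponents
than their counterparts below. The theorems do not need this generality.
\end{rem}

\section{Proofs}\label{proofs}

Conditions (A1) to (A4) are in force throughout. We abbreviate $\ell=\ell_\mu$
and write $\|\cdot\|_{L_p}$ for the norm of $L_p(\PP)$. The letter $c$ stands
for positive constants that may change from line to line. They may depend on
$\mu$, $\sigma$, $x_0$ and the exponents, but not on $n$ or on time and space
variables. Using (A3) and (A4), we fix $\delta>0$ so small that the intervals
$[\xi_i-\delta,\xi_i+\delta]$, $i=1,\dots,k$, are disjoint and $\sigma$ has no
zero in their union $U$.

Besides standard martingale inequalities we use three textbook facts.
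\begin{itemize}
\item[(F1)] It\^o's formula holds for $F\in C^1(\R)$ with Lipschitz continuous
$F'$, where $F''$ may be any bounded Borel density of $F'$
\cite[Problem~3.7.3]{KS91}.
\item[(F2)] An SDE with locally Lipschitz coefficients has a unique strong
solution up to an explosion time $\zeta$, and this solution is unbounded on
$[0,\zeta)$ if $\zeta<\infty$ \cite[Theorem~V.38]{P05}.
\item[(F3)] (Lenglart's inequality.) Let $\Gamma$, $A$, $M$ be continuous
adapted processes that start at $0$, with $A$ nondecreasing, $M$ a local
martingale and $0\le\Gamma\le A+M$. Then, for $\gamma\in(0,1)$,
\[
\EE\Bigl[\sup_{t\le1}\Gamma_t^\gamma\Bigr]
\le\frac{2-\gamma}{1-\gamma}\,\EE[A_1^\gamma].
\]
This is \cite[Proposition~IV.4.7]{RY99}. The domination assumed there follows
by localizing $M$ and applying Fatou's lemma.
\end{itemize}

Subsection~\ref{s-transf} constructs the transformation and proves
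Theorem~\ref{T1}. Subsections~\ref{s-mom} and~\ref{s-occ} bound the moments of
the scheme and its crossing time. Theorems~\ref{T2} and~\ref{T3} follow in
Subsections~\ref{s-T2} and~\ref{s-T3}.

\subsection{The transformation}\label{s-transf}

Let $\bar\mu$ be the function that equals $\mu$ outside the interior of $U$ and
is affine on each interval $[\xi_i-\delta,\xi_i+\delta]$. By (A2)(ii),
$\bar\mu$ is locally Lipschitz. Put $\psi=2(\bar\mu-\mu)/\sigma^2$ on $U$ and
$\psi=0$ elsewhere, and define
\[
G(x)=\int_0^x\exp\Bigl(\int_0^y\psi(z)\,dz\Bigr)dy,\qquad G''=\psi\,G'.
\]
The function $\psi$ is bounded and has compact support. Hence $G''$ is a
bounded density of $G'$, and $1/c\le G'\le c$. In particular, $G$ is a
bijection of $\R$, and $G$, $G'$ and $H=G^{-1}$ are Lipschitz continuous. Set
\begin{equation}\label{tilde}
\tmu=\bigl(G'\mu+\tfrac12G''\sigma^2\bigr)\circ H,\qquad
\tsi=(G'\sigma)\circ H.
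\end{equation}

\begin{lemma}\label{L-mono}
The functions $\tmu$ and $\tsi$ are locally Lipschitz, and for all $y,z\in\R$,
\begin{equation}\label{mono}
2(z-y)(\tmu(z)-\tmu(y))+(p_1-1)(\tsi(z)-\tsi(y))^2\le c(z-y)^2.
\end{equation}
\end{lemma}

\begin{proof}
By the choice of $\psi$ we have $\tmu=(G'\bar\mu)\circ H$ everywhere, which
gives the first claim. Next we show that
\begin{equation}\label{diffmono}
2\tmu'+(p_1-1)(\tsi')^2\le c\quad\text{almost everywhere.}
\end{equation}
On the compact set $G([\xi_1-\delta,\xi_k+\delta])$ both derivatives are
bounded. On each of the half-lines $x<\xi_1-\delta$ and $x>\xi_k+\delta$ the
function $G$ is affine, so $\tmu'(G(x))=\mu'(x)$ and $\tsi'(G(x))=\sigma'(x)$
for almost every such $x$. Dividing (A2)(i) by $(x-y)^2$ and letting $y\to x$
now yields \eqref{diffmono}.

For $y<z$, the Cauchy--Schwarz inequality bounds the left side of \eqref{mono}
by $(z-y)\int_y^z\bigl(2\tmu'+(p_1-1)(\tsi')^2\bigr)$, and \eqref{diffmono}
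applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
By Lemma~\ref{L-mono} and (F2), the SDE
\begin{equation}\label{sdeZ}
dZ_t=\tmu(Z_t)\,dt+\tsi(Z_t)\,dW_t,\qquad Z_0=G(x_0),
\end{equation}
has a unique strong solution $Z$ up to an explosion time $\zeta$. The function
$H'=(1/G')\circ H$ is Lipschitz with density $H''=-(G''/(G')^3)\circ H$, and
\eqref{tilde} gives
\[
H'\tmu+\tfrac12H''\tsi^2=\mu\circ H,\qquad H'\tsi=\sigma\circ H.
\]
By (F1), $X=H(Z)$ solves \eqref{sde} on $[0,\zeta)$. For $m>|x_0|$ let $\tau_m$
be the first time at which $|X|$ reaches $m$. It\^o's formula, (A1) and
Gronwall's lemma give $\EE[1+X_{t\wedge\tau_m}^2]\le(1+x_0^2)e^{ct}$ with $c$
independent of $m$. Therefore
\[
\PP(\zeta\le t)\le\PP(\tau_m\le t)\le(1+x_0^2)e^{ct}/m^2,
\]
and letting $m\to\infty$ shows that $\zeta=\infty$ almost surely.

If $X'$ is any solution of \eqref{sde}, then $G(X')$ solves \eqref{sdeZ} by
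(F1). Hence $G(X')=Z$, that is, $X'=X$.
\end{proof}

\subsection{$L_p$-estimates of the tamed Euler scheme}\label{s-mom}

From now on the assumptions of Theorem~\ref{T2} hold. Replacing $p$ by
$\max(p,2)$, we may suppose that
\[
2\le p<p_1,\qquad p\kappa\le p_0.
\]
Note that $\kappa>2$, so $p_0>4$. We suppress $n$ and write
\[
Y=\eul_n,\qquad \ut=\lfloor nt\rfloor/n,\qquad \uY_t=Y_{\ut},\qquad
\Delta_t=Y_t-\uY_t,
\]
so that $dY_t=\mu_n(\uY_t)\,dt+\sigma_n(\uY_t)\,dW_t$.

The denominator $1+n^{-1/2}|x|^\ell$ is at least $1$ and at least
$n^{-1/2}\br x^\ell/c$. Together with \eqref{growth}, $2\ell_\sigma\le\ell$ and
(A1), this gives $|\mu_n|\le|\mu|$, $|\sigma_n|\le|\sigma|$ and
\begin{equation}\label{tamed}
\begin{gathered}
|\mu_n(x)|\le c\sqrt n\,\br x,\qquad \sigma_n^2(x)\le c\sqrt n\,\br x^2,\\
2x\mu_n(x)+(p_0-1)\sigma_n^2(x)\le c\br x^2.
\end{gathered}
\end{equation}

\begin{lemma}\label{L-mom}
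We have $\max_{0\le j\le n}\EE[|Y_{j/n}|^{p_0}]\le c$. For each $r\in(0,p_0)$
we also have $\EE[\max_{0\le j\le n}|Y_{j/n}|^r]\le c$.
\end{lemma}

\begin{proof}
Fix $x\in\R$, and let $\eta=\mu_n(x)/n+\sigma_n(x)W_{1/n}$ be the increment of
one step from $x$. Then $\EE[\eta]=\mu_n(x)/n$, and \eqref{tamed} yields
\begin{align*}
\EE[\eta^2]&=\sigma_n^2(x)/n+\mu_n^2(x)/n^2\le\sigma_n^2(x)/n+c\br x^2/n,\\
|\EE[\eta^3]|&=|\mu_n^3(x)/n^3+3\mu_n(x)\sigma_n^2(x)/n^2|\le c\br x^3/n,\\
\EE[|\eta|^s]&\le c\br x^sn^{-s/4}\le c\br x^s/n\qquad\text{for }s\in\{4,p_0\}.
\end{align*}
Expand $\phi(x)=1+|x|^{p_0}$ about $x$ to third order. The remainder of
$\phi(x+\eta)$ is at most $c(|x|^{p_0-4}\eta^4+|\eta|^{p_0})$, so
\begin{align*}
\EE[\phi(x+\eta)]
&\le\phi(x)+\frac{p_0}{2n}|x|^{p_0-2}
\bigl(2x\mu_n(x)+(p_0-1)\sigma_n^2(x)\bigr)+\frac cn\br x^{p_0}\\
&\le(1+c/n)\,\phi(x).
\end{align*}
With this last constant, $(1+c/n)^{-j}\phi(Y_{j/n})$, $j=0,\dots,n$, is a
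nonnegative supermartingale. Hence $\EE[\phi(Y_{j/n})]\le e^c\phi(x_0)$, which
is the first claim. The maximal inequality gives
$\PP(\max_j\phi(Y_{j/n})\ge u)\le e^c\phi(x_0)/u$ for $u>0$, and integrating
this tail bound proves the second.
\end{proof}

\subsection{An occupation time estimate}\label{s-occ}

For $i=1,\dots,k$ let $I^i_t$ be the indicator of the event
\[
\bigl\{|\uY_t-\xi_i|\le\min(\delta,|\Delta_t|)\bigr\}.
\]
This event occurs whenever $\uY_t$ is within $\delta$ of $\xi_i$ and $\xi_i$
lies between $\uY_t$ and $Y_t$.

\begin{prop}\label{P-occ}
For $i=1,\dots,k$ we have $\bigl\|\int_0^1I^i_t\,dt\bigr\|_{L_p}\le c/\sqrt n$.
\end{prop}

\begin{proof}
Write $\xi=\xi_i$, $I_t=I^i_t$ and $\EE_t=\EE[\,\cdot\mid\F_{\ut}]$. Let $J_t$
be the indicator of the $\F_{\ut}$-measurable event
$\{|\uY_t-\xi|\le\delta\}$, and put
\[
g(y)=\frac1{1+n(y-\xi)^2}.
\]
On $U$, the functions $\mu$ and $\sigma$ are bounded, and
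$|\sigma_n(x)|\ge|\sigma(x)|/(1+|x|^\ell)$ is bounded away from zero. So there
is a constant $K$, independent of $n$ and $t$, such that
\begin{equation}\label{K}
n\,\EE_t[\Delta_t^2]\le K\quad\text{and}\quad\sigma_n^2(\uY_t)\ge1/K
\qquad\text{on }\{J_t=1\}.
\end{equation}

\emph{Step 1: comparison of conditional means.}
Clearly $I_t\le J_t(1+n\Delta_t^2)g(\uY_t)$, and hence
$\EE_t[I_t]\le(1+K)J_t\,g(\uY_t)$. On $\{J_t=1\}$, Jensen's inequality gives
\[
\EE_t[g(Y_t)]\ge\frac1{1+n\,\EE_t[(Y_t-\xi)^2]}
\ge\frac1{1+2n(\uY_t-\xi)^2+2K}\ge\frac{g(\uY_t)}{2(1+K)}.
\]
With $C=2(1+K)^2$ we conclude that $\EE_t[I_t-CJ_t\,g(Y_t)]\le0$.

\emph{Step 2: removing the conditional means.}
For $j=0,\dots,n-1$ the random variable
\[
d_j=\int_{j/n}^{(j+1)/n}\bigl(I_t-CJ_t\,g(Y_t)\bigr)\,dt
\]
is $\F_{(j+1)/n}$-measurable and satisfies $|d_j|\le C/n$. By Step~1,
$\EE[d_j\mid\F_{j/n}]\le0$. Thus $\sum_jd_j$ is at most
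$M=\sum_j(d_j-\EE[d_j\mid\F_{j/n}])$, and with \eqref{K} we obtain
\begin{equation}\label{pathwise}
0\le\int_0^1I_t\,dt\le M+CK\int_0^1g(Y_t)\,\sigma_n^2(\uY_t)\,dt.
\end{equation}
Since $M$ is a sum of $n$ martingale differences bounded by $2C/n$,
Burkholder's inequality gives $\|M\|_{L_p}\le c/\sqrt n$.

\emph{Step 3: It\^o's formula.}
Choose $f$ with $f'(y)=n^{-1/2}\arctan(\sqrt n\,(y-\xi))$. Then $f''=g$ and
$|f'|\le2/\sqrt n$, and
\begin{multline*}
\frac12\int_0^1g(Y_t)\,\sigma_n^2(\uY_t)\,dt\\
=f(Y_1)-f(x_0)-\int_0^1f'(Y_t)\mu_n(\uY_t)\,dt
-\int_0^1f'(Y_t)\sigma_n(\uY_t)\,dW_t.
\end{multline*}
By the Minkowski and Burkholder--Davis--Gundy inequalities, the $L_p$-norm of
the right side is at most
\[
\frac c{\sqrt n}\Bigl(\|Y_1-x_0\|_{L_p}+\sup_{t\le1}\|\mu(\uY_t)\|_{L_p}
+\sup_{t\le1}\|\sigma(\uY_t)\|_{L_p}\Bigr).
\]
The bracket is bounded by \eqref{growth} and Lemma~\ref{L-mom}, because
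$p(\ell+1)\le p_0$. Inserting this into \eqref{pathwise} proves the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{T2}}\label{s-T2}

We view $G(Y)$ as a solution of \eqref{sdeZ} with perturbed coefficients.
Indeed, by (F1) and \eqref{tilde}, the process $V=G(Y)$ satisfies $V_0=Z_0$ and
\[
dV_t=(\tmu(V_t)+a_t)\,dt+(\tsi(V_t)+b_t)\,dW_t,
\]
where
\begin{align*}
a_t&=G'(Y_t)\bigl(\mu_n(\uY_t)-\mu(Y_t)\bigr)
+\tfrac12G''(Y_t)\bigl(\sigma_n^2(\uY_t)-\sigma^2(Y_t)\bigr),\\
b_t&=G'(Y_t)\bigl(\sigma_n(\uY_t)-\sigma(Y_t)\bigr).
\end{align*}
We measure the perturbation by
\[
R=\int_0^1|a_t|\,dt+\Bigl(\int_0^1b_t^2\,dt\Bigr)^{1/2}.
\]
Since $H$ is Lipschitz, $|X_t-Y_t|\le c|Z_t-V_t|$. Theorem~\ref{T2} therefore
follows from the next two lemmas.

\begin{lemma}\label{L-stab}
We have $\EE[\|V-Z\|_\infty^p]\le c\,\EE[R^p]$.
\end{lemma}

\begin{proof}
Put $D=V-Z$ and fix $r\in(p,p_1)$. By It\^o's formula, the drift of $|D_t|^r$
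is
\[
\frac r2|D_t|^{r-2}\Bigl(2D_t\bigl(\tmu(V_t)-\tmu(Z_t)+a_t\bigr)
+(r-1)\bigl(\tsi(V_t)-\tsi(Z_t)+b_t\bigr)^2\Bigr).
\]
As $r<p_1$, we have $(r-1)(u+v)^2\le(p_1-1)u^2+cv^2$ for all $u,v\in\R$. By
\eqref{mono}, the drift is thus at most
$\lambda|D_t|^r+c(|D_t|^{r-1}|a_t|+|D_t|^{r-2}b_t^2)$ for some constant
$\lambda>0$. Consequently,
\[
e^{-\lambda t}|D_t|^r
\le c\int_0^t\bigl(|D_s|^{r-1}|a_s|+|D_s|^{r-2}b_s^2\bigr)\,ds+M_t
\]
with a continuous local martingale $M$ that starts at $0$.

For $m\in\N$, stop these processes at $\tau=\inf\{t:|D_t|\ge m\}\wedge1$, and
let $S=\sup_{t\le\tau}|D_t|\le m$. Applying (F3) with $\gamma=p/r$, and then
Young's inequality, we get
\[
\EE[S^p]\le c\,\EE\bigl[(S^{r-1}R+S^{r-2}R^2)^{p/r}\bigr]
\le\tfrac12\EE[S^p]+c\,\EE[R^p],
\]
with constants independent of $m$. Since $S$ is bounded,
$\EE[S^p]\le2c\,\EE[R^p]$. Now let $m\to\infty$.
\end{proof}

\begin{lemma}\label{L-res}
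We have $\|R\|_{L_p}\le c/\sqrt n$.
\end{lemma}

\begin{proof}
We first check that, for all $x,y\in\R$,
\begin{equation}\label{jump}
|\mu(x)-\mu(y)|\le c(\br x+\br y)^\ell|x-y|
+c\sum_{i=1}^k1_{\{|x-\xi_i|\le\min(\delta,|x-y|)\}}.
\end{equation}
If the closed segment from $x$ to $y$ contains no $\xi_i$, this follows from
(A2)(ii). Suppose it contains $\xi_i$. If $|x-y|\le\delta$, then the $i$-th
indicator equals $1$, and $x,y$ lie in $U$, where $\mu$ is bounded. If
$|x-y|>\delta$, then $\br x+\br y\le2\br{\xi_i}+|x-y|\le c|x-y|$, and
\eqref{growth} gives \eqref{jump}.

Now put
\[
Q_t=\br{\uY_t}\,\bigl(1+\sqrt n\,|W_t-W_{\ut}|\bigr)\ge1.
\]
The two factors are independent, so Lemma~\ref{L-mom} gives
$\sup_{t\le1}\EE[Q_t^{p_0}]\le c$. From
$|\Delta_t|\le|\mu_n(\uY_t)|/n+|\sigma_n(\uY_t)|\,|W_t-W_{\ut}|$,
\eqref{tamed} and \eqref{growth} we obtain
\[
\br{Y_t}\le c\,Q_t,\qquad |\Delta_t|\le c\,n^{-1/2}Q_t^{\ell_\sigma+1}.
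\]
Moreover, $|\mu_n(x)-\mu(x)|\le n^{-1/2}|x|^\ell|\mu(x)|$, and likewise for
$\sigma$. Combining these bounds with \eqref{growth}, \eqref{jump}, (A3) and
$\ell_\sigma\le\ell$ yields
\begin{align*}
|\mu_n(\uY_t)-\mu(Y_t)|&\le c\,n^{-1/2}Q_t^{2\ell+1}+c\sum_{i=1}^kI^i_t,\\
|\sigma_n(\uY_t)-\sigma(Y_t)|&\le c\,n^{-1/2}Q_t^{\ell+\ell_\sigma+1},\\
|\sigma_n(\uY_t)+\sigma(Y_t)|&\le c\,Q_t^{\ell_\sigma+1}.
\end{align*}
The functions $G'$ and $G''$ are bounded, and
$\kappa=\max(2\ell+1,\ell+2\ell_\sigma+2)$. Hence
\[
R\le\frac c{\sqrt n}\Bigl(\int_0^1Q_t^{2\kappa}\,dt\Bigr)^{1/2}
+c\sum_{i=1}^k\int_0^1I^i_t\,dt.
\]
Since $p\ge2$ and $p\kappa\le p_0$, the first term has $L_p$-norm at most
$c\,n^{-1/2}\bigl(\int_0^1\EE[Q_t^{p\kappa}]\,dt\bigr)^{1/p}\le c/\sqrt n$.
Proposition~\ref{P-occ} gives the same bound for the second term.
\end{proof}

\subsection{Proof of Theorem~\ref{T3}}\label{s-T3}

In view of Theorem~\ref{T2}, it suffices to estimate $Y-\overline X_n$. Let $B$
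be the difference between $W$ and its piecewise linear interpolation at the
grid points. Then $Y_t-\overline X_{n,t}=\sigma_n(\uY_t)B_t$. The process $B$
is independent of $(W_{j/n})_{j\le n}$, and hence of $(Y_{j/n})_{j\le n}$.
Since $p(\ell_\sigma+1)<p_0$, \eqref{growth} and Lemma~\ref{L-mom} give
\[
\EE\bigl[\|Y-\overline X_n\|_q^p\bigr]
\le\EE\Bigl[\max_{0\le j\le n}|\sigma(Y_{j/n})|^p\Bigr]\,
\EE\bigl[\|B\|_q^p\bigr]
\le c\,\EE\bigl[\|B\|_q^p\bigr].
\]

Let $q<\infty$ and $r=\max(p,q)$. Each $B_t$ is a centered Gaussian variable
with variance at most $1/n$, so
\[
\EE\bigl[\|B\|_q^p\bigr]^{1/p}
\le\Bigl(\int_0^1\EE[|B_t|^r]\,dt\Bigr)^{1/r}\le c/\sqrt n.
\]
Finally, let $q=\infty$. On each of the $n$ grid intervals, $\sqrt n\,B$ is a
standard Brownian bridge up to a linear change of time. Therefore
$\PP(\sqrt n\,\|B\|_\infty>u)\le\min(1,2ne^{-2u^2})$ for $u>0$, and integration
gives $\EE[\|B\|_\infty^p]^{1/p}\le c\sqrt{\ln(n+1)}/\sqrt n$. \qed

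\end{document}
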